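\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\inv}{^{-1}}

\title{The cancellation problem for real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 14P25, 14R10. Secondary: 14P05, 57K10, 57S25}

\begin{document}

\begin{abstract}
We show that Zariski's cancellation problem has a negative answer in the category of real algebraic varieties and regular maps. For every $n\ge 4$ we construct infinitely many pairwise non-homeomorphic nonsingular real algebraic sets $X$ such that $X\times\R$ is biregularly isomorphic to $\R^{n+1}$.

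The examples are affine modifications of $\R^n$ associated to knots in a solid torus. They are distinguished by their fundamental groups at infinity, and every finite perfect group is a quotient of one of these groups. As a corollary we obtain biregular involutions of $\R^5$ that are not even topologically conjugate to linear involutions.
\end{abstract}

\maketitle

Zariski's cancellation problem asks whether a variety whose product with a line is an affine space must itself be an affine space (see \cite{kraft}). For affine varieties and polynomial isomorphisms the answer is positive for curves \cite{AEH} and for complex surfaces (\cite{fujita}, \cite{miyanishisugie}). Gupta (\cite{gupta1}, \cite{gupta2}), building on examples of Asanuma \cite{asanuma1}, showed that it is negative in positive characteristic in every dimension greater than two.

We consider the problem in real algebraic geometry in the sense of Bochnak, Coste and Roy \cite{BCR}. Here a variety is a set of real points, and the morphisms are the regular maps, that is, the rational maps whose denominators have no real zeros. There are many more isomorphisms than in the polynomial category, and the classification of contractible varieties changes accordingly. For surfaces it has been studied by Dubouloz and Mangolte \cite{duboulozmangolte} and by Blanc and Dubouloz \cite{blancdubouloz}. It is classical that a line cannot be cancelled in general: the tangent bundle of $S^2$ becomes trivial after adding a line \cite{hochster}. It is also classical that cancellation fails for Euclidean space in the smooth category. Mazur \cite{mazur} and Po\'enaru \cite{poenaru} found contractible $4$-manifolds whose interiors are smooth factors of $\R^5$ and are not homeomorphic to $\R^4$. These interiors have algebraic models by a theorem of Akbulut and King \cite{akbulutking}, but that theorem gives no control of the biregular type of the product. To our knowledge it has not been decided whether $X\times\R\cong\R^{n+1}$ implies $X\cong\R^n$ for real algebraic varieties.

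We show that it does not. For every $n\ge4$ there are infinitely many homeomorphism types of real algebraic sets $X$ with $X\times\R$ biregularly isomorphic to $\R^{n+1}$ (Theorem \ref{main}). The bound on $n$ is sharp for this statement. A finite group is a quotient of the fundamental group at infinity of such a set if and only if it is perfect. It follows that $\R^N$ has infinitely many topologically distinct biregular involutions for $N\ge5$, and infinitely many topologically distinct regular circle actions for $N\geq 6$.

The closest earlier work is that of Asanuma \cite{asanuma2}. He observed that the extended Rees algebra of a subvariety of affine space does not depend on the embedding once enough variables are added. He applied this to Shastri's knotted polynomial lines \cite{shastri} to get a non-linearizable action of $\R^*$ on $\R^5$. We use the same principle, in the language of affine modifications of Kaliman and Zaidenberg \cite{KZ}. The new point is to modify along a cylinder over a compact hypersurface of revolution, with a compact center that winds around the axis. A compact center is visible in the topology at infinity of the modification. To straighten it we add to the usual shears a rotation through a variable angle. This rotation is regular but not polynomial, and we make no claim about the cancellation problem for polynomial isomorphisms.

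Section \ref{modifications} contains the properties of affine modifications that we need.

In section \ref{construction} we associate to a knot of winding number one in a solid torus a variety $X$ of any dimension $n\geq 4$, and we prove that $X\times\R\cong\R^{n+1}$.

In section \ref{infinity} we produce quotients of the fundamental group at infinity of $X$ from quotients of the group of the knot.

In section \ref{applications} we deduce the results on cancellation and on group actions. The algebraic approximation of knots is carried out in the Appendix.


\section{Affine modifications}\label{modifications}

A \emph{regular function} on an algebraic set $Y\subset\R^N$ is a quotient $P/Q$ of polynomials such that $Q$ has no zero on $Y$. A function that has this form Zariski locally is regular (\cite{BCR} 3.2.3). Every regular function on $Y$ extends to a regular function on $\R^N$: if $Y=H\inv(0)$, take $PQ/(Q^2+H^2)$. We write $\Reg(Y)$ for the ring of regular functions. By an \emph{isomorphism}, denoted $\cong$, we always mean a regular bijection with regular inverse. Topological terms refer to the Euclidean topology unless we say otherwise.

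\subsection{Definition and formal properties}

Let $f$ be a nonzero polynomial on $\R^n$, let $D=f\inv(0)$, and let $Z\subset D$ be an algebraic set. The ring $\Reg(\R^n)$ is Noetherian. Choose generators $g=(g_1,\dots,g_r)$ of the ideal $I(Z)$ of regular functions vanishing on $Z$, and put
$$
G=\{(\xi,\,g(\xi)/f(\xi))\ ;\ \xi\in\R^n\setminus D\}\subset\R^n\times\R^r.
$$
The \emph{affine modification} $M(f,Z)$ is the Zariski closure of $G$. Let $\pi:M(f,Z)\to\R^n$ be the projection. The equation $f(\xi)t=g(\xi)$ holds at every point $(\xi,t)$ of $M(f,Z)$. Therefore $\pi\inv(\R^n\setminus D)=G$, the map $\pi$ is an isomorphism over $\R^n\setminus D$, and
\begin{equation}\label{image}
\pi(M(f,Z))\cap D\subset Z.
\end{equation}
We use the same letter $f$ for the pullbacks of $f$ to $M(f,Z)$ and to products with further copies of $\R$.

\begin{lem}\label{formal}
The following isomorphisms hold, and each of them preserves $f$.
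\begin{enumerate}
\item Up to isomorphism over $\R^n$, the set $M(f,Z)$ does not depend on the choice of generators.
\item If $\Phi$ is an automorphism of $\R^n$ with $f\circ\Phi=f$, then $M(f,Z)\cong M(f,\Phi(Z))$.
\item For the center $Z\times\{0\}\subset\R^{n+1}$ we have $M(f,Z\times\{0\})\cong M(f,Z)\times\R$.
\item If $df$ does not vanish on $D$, then $M(f,D)\cong\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Two systems of generators satisfy $g'=Ag$ and $g=Bg'$ for matrices $A$, $B$ of regular functions. The regular maps $(\xi,t)\mapsto(\xi,A(\xi)t)$ and $(\xi,t')\mapsto(\xi,B(\xi)t')$ are mutually inverse on the two graphs, and hence on their Zariski closures. This proves (1).

If $g$ generates $I(\Phi(Z))$, then $g\circ\Phi$ generates $I(Z)$, and $\Phi\times\mathrm{id}$ takes one graph to the other. This proves (2).

Let $z$ be the last coordinate of $\R^{n+1}$. If $h$ is regular on $\R^{n+1}$, so is $(h(\xi,z)-h(\xi,0))/z$. Thus $g_1,\dots,g_r,z$ generate $I(Z\times\{0\})$. The map
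$$
(\xi,t,\lambda)\mapsto(\xi,\,f(\xi)\lambda,\,t,\,\lambda)
$$
is an isomorphism from $\R^n\times\R^r\times\R$ onto an algebraic subset of $\R^{n+1}\times\R^{r+1}$. It takes $G\times\R$ onto the graph defining $M(f,Z\times\{0\})$. The Zariski closure of $G\times\R$ is $M(f,Z)\times\R$, and (3) follows.

Suppose that $df\ne0$ on $D$, and let $h\in I(D)$. At a point of $D$ the quotient $h/f$ is analytic, so $f$ divides $h$ in the completed local ring. By faithful flatness of completion $f$ divides $h$ in the local ring itself. Hence $h/f$ is regular, and $f$ generates $I(D)$. With this generator $G=(\R^n\setminus D)\times\{1\}$, which gives (4).
\end{proof}

\subsection{The local model}

We identify $\R^2$ with $\C$ when convenient.

\begin{lem}\label{local}
Suppose that $Z$ is nonsingular of dimension $n-3$ and that $G$ is dense in $M(f,Z)$. Let $I$ be an open interval containing $0$. Let $V$ be an open neighborhood of $Z$ in $\R^n$ with smooth coordinates
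$$
(p,\zeta,\tau):V\to Z\times\C\times I
$$
forming a diffeomorphism, such that $f=\tau$ and $Z=\{\zeta=0,\ \tau=0\}$. Then there is a homeomorphism of $\pi\inv(V)$ with $Z\times\C\times I$ under which
$$
\pi(p,\eta,\tau)=(p,\tau\eta,\tau).
$$
\end{lem}

\begin{proof}
Since $g$ vanishes on $Z$, we can write $g=a\zeta+b\tau$ on $V$, where $a:V\to\operatorname{Hom}_\R(\C,\R^r)$ and $b:V\to\R^r$ are smooth. Since $Z$ is nonsingular, near each point of $Z$ three of the $g_i$ are equations of $Z$ with independent differentials. At a point outside $Z$ some $g_i$ is nonzero. By a partition of unity we therefore have $\zeta=cg$ on $V$, with $c:V\to\operatorname{Hom}_\R(\R^r,\C)$ smooth. Consider the continuous maps
\begin{align*}
(p,\eta,\tau)&\mapsto(\xi,\ a(\xi)\eta+b(\xi)), &&\text{where }\xi=(p,\tau\eta,\tau),\\
(\xi,t)&\mapsto(p,\ c(\xi)t,\ \tau), &&\text{where }\xi=(p,\zeta,\tau).
\end{align*}
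They are mutually inverse bijections between $Z\times\C\times(I\setminus\{0\})$ and $G\cap\pi\inv(V)$. These sets are dense in $Z\times\C\times I$ and $\pi\inv(V)$ respectively. As $M(f,Z)$ is closed, the first map takes values in $\pi\inv(V)$, and the two maps are inverse to each other everywhere.
\end{proof}


\section{The variety of a knot}\label{construction}

\subsection{Algebraic knots in the solid torus}

Let $S^1\subset\C$ be the unit circle. The \emph{winding number} of a knot in the open solid torus $S^1\times\R^2$ is the absolute value of the degree of its projection to $S^1$. Let
$$
e:\R\to S^1,\qquad e(t)=\frac{1+it}{1-it}.
$$
This is a regular map, and $e(\tan\beta)=\exp(2i\beta)$.

We call a knot $J\subset S^1\times\R^2$ \emph{admissible} if there are real polynomials $\psi,u_1,u_2,u_3$ on $\C=\R^2$ and an integer $m\geq 1$ with the following properties.
\begin{enumerate}
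\item[(A1)] The knot $J$ is an algebraic set, and
$$
s\mapsto(\theta(s),u_1(s),u_2(s)),\qquad \theta(s)=s\,e(\psi(s))^m,
$$
is an isomorphism from $S^1$ onto $J$.
\item[(A2)] The map $u=(u_1,u_2,u_3)$ restricts to an isomorphism from $S^1$ onto an algebraic subset of $\R^3$.
\end{enumerate}

\begin{prop}\label{approximation}
Every smooth knot of winding number one in $S^1\times\R^2$ is isotopic to an admissible knot.
\end{prop}

The proof is given in the Appendix.

\subsection{Definition of the variety}\label{definition}

Fix $n\ge4$, and put $j=n-4$. We write the points of $\R^n$ as
$$
(x,w,y_1,y_2)\in\C\times\R^j\times\R^2.
$$
From now on $f$ is the polynomial
$$
f=(|x|^2+|w|^2+3)^2-16|x|^2=\big((|x|-2)^2+|w|^2-1\big)\big((|x|+2)^2+|w|^2-1\big).
$$
The last factor is positive. So the zero set of $f$ in $\C\times\R^j$ is the hypersurface of revolution
$$
D_0=\{(x,w)\ ;\ (|x|-2)^2+|w|^2=1\},
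$$
and $df$ does not vanish on $D_0$. The function $f$ is proper on $\C\times\R^j$.

The polynomial $\rho=(|x|^2+|w|^2+3)/4$ is positive, and it equals $|x|$ on $D_0$. Hence $\sigma=x/\rho$ is a regular map from $\C\times\R^j$ to $\C$, and
\begin{equation}\label{torus}
D_0\to S^1\times S^j,\qquad(x,w)\mapsto\big(\sigma,\,(\rho-2,w)\big),
\end{equation}
is an isomorphism, with inverse $(s,(a,w))\mapsto((a+2)s,w)$. Here $S^j$ is the unit sphere of $\R^{j+1}$. (For $n=4$ the set $D_0$ consists of two concentric circles.) We use \eqref{torus} as an identification. Multiplication of $x$ by a complex number of modulus one preserves $f$ and $\rho$, and it acts on $D_0$ by rotating the factor $S^1$.

The zero set of $f$ in $\R^n$ is
$$
D=D_0\times\R^2=S^j\times(S^1\times\R^2).
$$
For an admissible knot $J$ we put
$$
Z=S^j\times J\subset D,\qquad X_J=M(f,Z).
$$
The center $Z$ is a compact algebraic set isomorphic to $S^j\times S^1$. In particular it is nonsingular of dimension $n-3$.

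\subsection{The product with a line}

\begin{thm}\label{stable}
For every admissible knot $J$ there is an isomorphism
$$
X_J\times\R\cong\R^{n+1}
$$
that preserves $f$.
\end{thm}

\begin{proof}
We write the points of $\R^{n+1}$ as $(x,w,y)$ with $y=(y_1,y_2,y_3)$. By (A1) and (A2), and the extension of regular functions, there are regular functions $h$ on $\C\times\R^2$ and $k$ on $\R^3$ such that
$$
h(\theta(s),u_1(s),u_2(s))=u_3(s),\qquad k(u(s))=\psi(s)
$$
for all $s\in S^1$. Define
\begin{align*}
\Phi_1(x,w,y)&=\big(x,\ w,\ y_1,\ y_2,\ y_3+h(\sigma(x,w),y_1,y_2)\big),\\
\Phi_2(x,w,y)&=\big(e(k(y))^{-m}x,\ w,\ y\big),\\
\Phi_3(x,w,y)&=\big(x,\ w,\ y-u(\sigma(x,w))\big).
\end{align*}
These maps are regular, and they preserve $f$. Their inverses are obtained by changing the sign of $h$, $m$ and $u$ respectively, so they are automorphisms of $\R^{n+1}$.

In $D_0\times\R^3=S^1\times S^j\times\R^3$, the set $Z\times\{0\}$ consists of the points $(\theta(s),q,u_1(s),u_2(s),0)$ with $s\in S^1$ and $q\in S^j$. On these points the three maps act as follows:
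$$
(\theta(s),q,u_1(s),u_2(s),0)\overset{\Phi_1}{\longmapsto}(\theta(s),q,u(s))
\overset{\Phi_2}{\longmapsto}(s,q,u(s))\overset{\Phi_3}{\longmapsto}(s,q,0).
$$
Thus $\Phi_3\Phi_2\Phi_1$ takes $Z\times\{0\}$ onto $D_0\times\{0\}$. By Lemma \ref{formal},
$$
X_J\times\R\cong M(f,Z\times\{0\})\cong M(f,D_0\times\{0\})\cong M(f,D_0)\times\R^3\cong\R^{n-2}\times\R^3.
$$
\end{proof}

\begin{cor}\label{manifold}
The set $X_J$ is contractible, and it is isomorphic to a nonsingular hypersurface of $\R^{n+1}$. The subset $\{f\ne0\}$ is dense in $X_J$.
\end{cor}

\begin{proof}
The set $X_J$ is a retract of $\R^{n+1}$. The projection $X_J\times\R\to\R$ corresponds to a regular function on $\R^{n+1}$ with zero set isomorphic to $X_J$. This function has no critical point, since it has derivative $1$ along each curve $\{a\}\times\R$. Finally $\{f\neq0\}$ is dense in $\R^{n+1}$, hence in $X_J\times\R$, and hence in $X_J$.
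\end{proof}

\begin{rem}
The maps $\Phi_1$ and $\Phi_3$ are the shears commonly used to compare embeddings in affine space (\emph{cf.}\ \cite{jelonek}, \cite{asanuma2}). They do not change the projection of the center to $D_0$, so they cannot straighten it by themselves. This is the purpose of $\Phi_2$. It has no polynomial counterpart, because a polynomial map from $\R^3$ to $S^1$ is constant.
\end{rem}


\section{The fundamental group at infinity}\label{infinity}

Let $X\subset\R^N$ be a contractible nonsingular algebraic set of dimension $n\ge3$. Let $B$ be a large closed ball centered at the origin, and let $L=X\cap\partial B$. By the semialgebraic Sard theorem and Hardt's triviality theorem (\cite{BCR} ch.\ 9), $X\cap B$ is a compact manifold with boundary $L$, and $X$ is obtained from it by attaching $L\times[0,\infty)$. So $X\cap B$ is contractible, and $L$ is a homology $(n-1)$-sphere by Lefschetz duality. The group
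$$
\pi_1^\infty(X)=\pi_1(L)
$$
is the \emph{fundamental group at infinity} of $X$. It is finitely generated and perfect. It is a homeomorphism invariant of $X$, being the inverse limit of the fundamental groups of the connected neighborhoods of infinity. It is trivial for $X=\R^n$.

\subsection{Coverings of the end}

Let $J\subset S^1\times\R^2$ be a knot. We say that $J$ \emph{carries} a group $\Gamma$ if there is a surjective homomorphism
$$
\varphi:\pi_1\big((S^1\times\R^2)\setminus J\big)\to\Gamma
$$
that is trivial on the loops contained in $S^1\times\{|y|>R\}$, for $R$ large. This property depends only on the isotopy class of $J$.

\begin{thm}\label{quotient}
If an admissible knot $J$ carries $\Gamma$, then $\Gamma$ is a quotient of $\pi_1^\infty(X_J)$.
\end{thm}

\begin{proof}
Write $X=X_J$. We construct a principal $\Gamma$-bundle over the complement of a compact subset of $X$, and we show that its monodromy is surjective arbitrarily far out.

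We first choose coordinates. The normal bundle of $J$ is trivial, so $J$ has an open tubular neighborhood $J\times\C$ with compact closure in $S^1\times\R^2$. Take $R$ as above, so large that this closure lies in $\{|y|<R\}$. Multiplying by $S^j$ we get a tubular neighborhood $Z\times\C$ of $Z$ in $D$, with coordinates $(p,\zeta)$. The homomorphism $\varphi$ defines a principal $\Gamma$-bundle over $(S^1\times\R^2)\setminus J$. Let $P$ be its pullback to $D\setminus Z$. Then $P$ is trivial over $D\cap\{|y|>R\}$.

On $\C\times\R^j$ the function $f$ is proper and $0$ is a regular value. So for some $\varepsilon\in(0,1)$ it is a trivial fibration over $I=(-2\varepsilon,2\varepsilon)$. Taking the product with $\R^2$, we identify $\{|f|<2\varepsilon\}\subset\R^n$ with $D\times I$, in such a way that $f$ is the second coordinate $\tau$, the coordinates $y$ are preserved, and $D$ is identified with $D\times\{0\}$. By Corollary \ref{manifold} we can apply Lemma \ref{local} to $V=Z\times\C\times I$. We obtain coordinates $(p,\eta,\tau)$ on $\pi\inv(V)$ with $\zeta=\tau\eta$.

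Let $B_0\subset\C\times\R^j$ be a closed ball containing $\{|f|\le2\varepsilon\}$, and let $B_1=B_0\times\{|y|\le R\}\subset\R^n$. Note that $V\subset B_1$. The set
$$
K=\pi\inv\big(B_1\cap\{|f|\ge\varepsilon\}\big)\ \cup\ \{(p,\eta,\tau)\ ;\ |\eta|\le1,\ |\tau|\le\varepsilon\}
$$
is compact, since $\pi$ is a homeomorphism over $\{f\neq0\}$ and $Z$ is compact. Its complement is the union of the two open sets
$$
U_1=\pi\inv(\R^n\setminus B_1),\qquad U_2=\{a\in X\setminus K\ ;\ |f(a)|<\varepsilon\}.
$$

Next we define a continuous map $r:U_2\to D\setminus Z$. Let $a\in U_2$, with $\pi(a)=(d,\tau)\in D\times I$. If $d$ lies outside the open tube $Z\times\{|\zeta|<1\}$, put $r(a)=d$. If $d$ lies in the closed tube $Z\times\{|\zeta|\le1\}$, then $a=(p,\eta,\tau)$ with $|\eta|>1$ and $|\tau\eta|\le1$. In this case put
$$
r(a)=\Big(p,\ \omega(\tau|\eta|)\,\frac{\eta}{|\eta|}\Big)\in Z\times\C,
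$$
where $\omega:[-1,1]\to S^1$ is a fixed path with $\omega(-1)=-1$ and $\omega(1)=1$. When $|\tau\eta|=1$ the second formula gives $(p,\tau\eta)=d$. So the two formulas, each continuous on a closed subset of $U_2$, define a continuous map.

On $U_1\cap U_2$ we have $|y|>R$, and $r$ is given by the first formula. Hence $r^*P$ is trivial over $U_1\cap U_2$. Gluing $r^*P$ to the trivial bundle over $U_1$, we get a principal $\Gamma$-bundle $Q$ over $X\setminus K$.

Now fix $q\in S^j$, and let
$$
E=\{q\}\times\Big(\big(S^1\times\{|y|\le R\}\big)\setminus\big(J\times\{|\zeta|<1\}\big)\Big)\subset D\setminus Z.
$$
This compact connected set is a deformation retract of $\{q\}\times((S^1\times\R^2)\setminus J)$, so the monodromy of $P$ over $E$ is surjective. For $0<\tau<\varepsilon$ let $E_\tau=\pi\inv(E\times\{\tau\})$. On $E_\tau\cap\pi\inv(V)$ we have $|\eta|\ge1/\tau>1$. Thus $E_\tau\subset U_2$, and $r$ maps $E_\tau$ homeomorphically onto $E$. So the monodromy of $Q$ over $E_\tau$ is surjective.

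Finally let $B$ be a large ball as in the definition of $\pi_1^\infty(X)$, with $K\subset B$. The set $\pi(X\cap B)$ is compact, and by \eqref{image} it is disjoint from $E\times\{0\}$. Therefore $E_\tau\subset X\setminus B$ for small $\tau$. It follows that the monodromy of $Q$ maps $\pi_1(X\setminus B)=\pi_1^\infty(X)$ onto $\Gamma$.
\end{proof}

\subsection{The groups carried by knots}

A group has \emph{weight at most one} if it is the normal closure of one element. By a theorem of Gonz\'alez-Acu\~na \cite{gonzalez} (see also Johnson \cite{johnson}), every finitely generated group of weight at most one is a quotient of the fundamental group of the complement of a smooth knot in $S^3$.

\begin{prop}\label{carry}
Every finitely generated perfect group $\Gamma$ of weight at most one is carried by a smooth knot of winding number one in $S^1\times\R^2$. In particular this holds for every finite perfect group.
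\end{prop}

\begin{proof}
Choose a knot $J\subset S^3$ and a surjection $\varphi_0$ from $H=\pi_1(S^3\setminus J)$ onto $\Gamma$. Let $\mu\in H$ be a meridian. Since $\Gamma$ is perfect, there is $c\in[H,H]$ with $\varphi_0(c)=\varphi_0(\mu)$. Then $\gamma=\mu c\inv$ has linking number one with $J$, and $\varphi_0(\gamma)=1$.

Represent the free homotopy class of $\gamma$ by a knot $A\subset S^3\setminus J$. In a diagram of $A\cup J$, changing a crossing of $A$ with itself does not change this homotopy class. So we may assume that $A$ is unknotted in $S^3$. Then $S^3\setminus A$ is diffeomorphic to $S^1\times\R^2$, and $J$ has winding number one in it.

By general position $\pi_1(S^3\setminus(A\cup J))\to H$ is surjective. Let $\varphi$ be its composition with $\varphi_0$. For large $R$ the set $S^1\times\{|y|>R\}$ lies in a tubular neighborhood of $A$ disjoint from $J$. Every loop in this neighborhood is freely homotopic in $S^3\setminus J$ to a power of $\gamma$, and so it is killed by $\varphi_0$. Thus $J$ carries $\Gamma$.

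Suppose that $\Gamma$ is finite and perfect, and let $N_1,\dots,N_l$ be its maximal proper normal subgroups. The groups $\Gamma/N_i$ are simple and nonabelian, so $\Gamma\to\prod_i\Gamma/N_i$ is surjective. Hence some element of $\Gamma$ lies in no $N_i$, and its normal closure is $\Gamma$.
\end{proof}


\section{Applications to cancellation and linearization}\label{applications}

\subsection{The cancellation problem}

\begin{thm}\label{main}
Let $n\ge4$.
\begin{enumerate}
\item A finite group is a quotient of $\pi_1^\infty(X)$ for some real algebraic set $X$ with $X\times\R\cong\R^{n+1}$ if and only if it is perfect.
\item There are infinitely many pairwise non-homeomorphic nonsingular real algebraic sets $X$ such that $X\times\R\cong\R^{n+1}$ and $X$ is not homeomorphic to $\R^n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X\times\R\cong\R^{n+1}$, then $X$ is nonsingular and contractible, as in Corollary \ref{manifold}. So $\pi_1^\infty(X)$ and its quotients are perfect. Conversely, a finite perfect group $\Gamma$ is carried by an admissible knot $J$, by Propositions \ref{carry} and \ref{approximation}. Theorems \ref{stable} and \ref{quotient} show that $X_J$ has the required properties. This proves (1).

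For $l\ge1$ let $X_l$ be a set given by (1) for the product $(A_5)^l$ of alternating groups. Then $\pi_1^\infty(X_l)\ne1$, so $X_l$ is not homeomorphic to $\R^n$. The number of homomorphisms from $\pi_1^\infty(X_l)$ to $A_5$ is a homeomorphism invariant of $X_l$. It is finite because the group is finitely generated, and it is at least $l$. This proves (2).
\end{proof}

There are no such examples in lower dimensions.

\begin{prop}\label{low}
If $n\le3$ and $X\times\R^k\cong\R^{n+k}$, then $X$ is homeomorphic to $\R^n$.
\end{prop}

\begin{proof}
As before, $X$ is nonsingular and contractible of dimension $n$, so it is homeomorphic to the interior of a compact contractible $n$-manifold. Such a manifold is a ball. For $n\le2$ this is classical, and for $n=3$ it follows from Perelman's solution of the Poincar\'e conjecture \cite{morgantian}.
\end{proof}

\begin{rem}
For $n=2$ and $n=3$ we do not know whether a set $X$ as in Proposition \ref{low} must be biregularly isomorphic to $\R^n$.
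\end{rem}

\subsection{The linearization problem}

Exotic algebraic actions of finite groups on varieties diffeomorphic to Euclidean space were constructed by Dovermann, Masuda and Petrie \cite{DMP}. Theorem \ref{main} gives topologically exotic actions on $\R^N$ with its standard algebraic structure, by the usual passage from cancellation to linearization (\emph{cf.}\ \cite{kraft}).

\begin{cor}\label{linearization}
Let $k\ge1$, and let $H$ be an algebraic subgroup of $GL_k(\R)$ that fixes no nonzero vector. For every $N\ge k+4$ there are infinitely many faithful regular actions of $H$ on $\R^N$, no two of which are topologically conjugate, and none of which is topologically conjugate to a linear action.

In particular this holds for the group of order two if $N\ge5$, and for $SO(2)$ and every nontrivial finite cyclic group if $N\ge6$.
\end{cor}

\begin{proof}
Let $X$ be one of the sets of Theorem \ref{main} (2), with $n=N-k$. Let $H$ act on the second factor of $X\times\R^k\cong\R^N$. The fixed point set is $X\times\{0\}$. The homeomorphism type of the fixed point set is invariant under topological conjugacy, and the fixed point set of a linear action is a Euclidean space.
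\end{proof}

\begin{cor}
For $N\ge5$ there are infinitely many free proper regular actions of the additive group $\R$ on $\R^N$, no two of which are topologically conjugate, and none of which is topologically conjugate to an action by translations.
\end{cor}

\begin{proof}
Let $\R$ act by addition on the second factor of $X\times\R\cong\R^N$, with $X$ as in Theorem \ref{main} (2). The orbit space is $X$.
\end{proof}


\section{Appendix: Algebraic approximation of knots}

We prove Proposition \ref{approximation}. A smooth knot of winding number one has a parametrization
$$
s\mapsto\big(s\exp(i\alpha(s)),\ v_1(s),\ v_2(s)\big),\qquad s\in S^1,
$$
where $\alpha,v_1,v_2$ are smooth real functions. Choose an integer $m>\max|\alpha|$, and put $\psi_0=\tan(\alpha/2m)$. Then $\exp(i\alpha)=e(\psi_0)^m$. If $\psi,u_1,u_2$ are sufficiently $C^1$-close to $\psi_0,v_1,v_2$, then the map in (A1) is a smooth embedding isotopic to the given one. Fix $d\ge1$ such that there are real trigonometric polynomials of degree at most $d$ that are this close. We shall obtain (A1) and (A2) by a small perturbation.

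Let $\mathcal L$ be the complex vector space of Laurent polynomials $\sum_{|k|\le d}a_ks^k$. The real trigonometric polynomials of degree at most $d$ are the elements with $a_{-k}=\bar a_k$. On $S^1$ they are restrictions of real polynomials on $\R^2$. They form a real form of $\mathcal L$. So every nonempty Zariski open subset of $\mathcal L$ contains a dense set of real trigonometric polynomials. We make three successive choices of this kind.

First choose $u_1$ with $a_d\neq0$ and $a_{-d}\ne0$. Then $u_1:\C^*\to\C$ is a finite map. Let $F$ be its finite set of critical points, and let $S$ be the fiber over a regular value.

Next choose $u_2$ such that $du_2\ne0$ on $F$ and $u_2$ is injective on $S$. These conditions are Zariski open, and the element $s$ of $\mathcal L$ satisfies them. Then $(u_1,u_2):\C^*\to\C^2$ is an immersion. The set
$$
\Delta=\{(a,b)\in\C^*\times\C^*\ ;\ a\ne b,\ u_1(a)=u_1(b),\ u_2(a)=u_2(b)\}
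$$
is finite. Indeed, the map $(a,b)\mapsto u_1(a)$ has finite fibers on $\Delta$, and its image is a constructible subset of $\C$. This image misses a neighborhood of the chosen regular value, since $u_2$ is injective on the nearby fibers of $u_1$. So the image is finite.

Finally choose $u_3$ and $\psi$ such that for all $(a,b)\in\Delta$,
$$
u_3(a)\ne u_3(b),\qquad \psi(a)\ne\pm i,\qquad\theta(a)\ne\theta(b),
$$
where $\theta$ is the rational function $s\,e(\psi(s))^m$. These conditions are Zariski open, and they are satisfied by $u_3=s$ and $\psi=0$.

The morphisms
$$
(\theta,u_1,u_2):\C^*\to\proj^1(\C)\times\C^2,\qquad(u_1,u_2,u_3):\C^*\to\C^3
$$
are now injective immersions, and they are proper because $u_1$ is. Hence they are isomorphisms of $\C^*$ onto closed complex algebraic curves. Give $\C^*$ and $\proj^1(\C)$ the real structure $s\mapsto1/\bar s$, whose real locus is the algebraic set $S^1$, and give $\C^2$ and $\C^3$ their usual real structures. Both morphisms commute with these structures, since $e(\bar t)=1/\overline{e(t)}$. So the image curves and the inverse morphisms are defined over $\R$. Passing to real points gives (A1) and (A2). \qed


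\end{document}
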